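\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ser}[1]{\langle #1\rangle}

\begin{document}
\title[Optimal congruences for generalized Frobenius partitions]{Optimal congruences modulo powers of $3$ for generalized Frobenius partitions with $6$ and $2\cdot3^m$ colors}
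\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c\phi_k(n)$ be Andrews' $k$-colored generalized Frobenius partition function. In 2025, Chen and Yin proved that $3^{\lfloor\alpha/2\rfloor+2}$ divides $c\phi_6(n)$ whenever $3^\alpha$ divides $4n-1$. We determine the exact power of $3$ dividing $c\phi_6$ on every arithmetic progression with modulus $2^j3^k$. On an infinite family of progressions it exceeds their power by a factor of $9$. Elsewhere we identify their quotient modulo $3$ with a class number. We also prove internal congruences with the optimal modulus $3^{\alpha+3\lfloor\alpha/2\rfloor+3}$, and we extend all of these results to $2\cdot3^m$ colors for every $m\geq1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p(n)$ count the partitions of $n$. Ramanujan's congruences for $p(n)$ modulo $5$, $7$ and $11$ are the first members of three infinite families, which were proved by Watson \cite{Watson} and Atkin \cite{Atkin}. For instance,
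\[
p(n)\equiv0\pmod{5^\alpha}\qquad\text{if }24n\equiv1\pmod{5^\alpha}.
\]
For the prime $13$, Atkin and O'Brien \cite{AO} found \emph{internal} congruences, which say that the values of $p(n)$ on two progressions are proportional modulo a prime power.

Andrews \cite{Andrews} placed $p(n)=c\phi_1(n)$ in a sequence of functions $c\phi_k(n)$. Take $k$ differently colored copies of the non-negative integers. Then $c\phi_k(n)$ counts the ordered pairs of sets of colored integers which have a common size $r$ and whose elements add up to $n-r$. These pairs are the $k$-colored generalized Frobenius partitions of $n$. Andrews showed that
\begin{align}
\sum_{n\geq0}c\phi_k(n)q^n&=[\zeta^0]\prod_{n\geq1}(1+\zeta q^n)^k(1+\zeta^{-1}q^{n-1})^k\label{CT}\\
&=\frac1{(q;q)_\infty^k}\sum_{r\in\Z^{k-1}}q^{\sum_{i\leq j}r_ir_j},\label{gen}
\end{align}
where $(q;q)_\infty=\prod_{n\geq1}(1-q^n)$.

The study of $c\phi_6(n)$ modulo powers of $3$ goes back to Baruah and Sarmah \cite{BS}. Xia \cite{Xia} proved their conjecture that $27\mid c\phi_6(3n+2)$, and Hirschhorn \cite{Hirschhorn} proved that $27\mid c\phi_6(9n+7)$. Gu, Wang and Xia \cite{GWX} obtained several more congruences, among them
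\begin{equation}\label{GWX}
c\phi_6(19683n+11482)\equiv0\pmod{3^7}.
\end{equation}
They conjectured that each power $3^j$ divides $c\phi_6$ on some progression with modulus $3^k$. Tang \cite{Tang} proved three further congruences and three internal congruences, and conjectured infinite families of both kinds. Chen and Yin then settled the conjecture of Gu, Wang and Xia in a form proposed by Tang.

\begin{theorem}[Chen and Yin \cite{CY}]\label{thm-CY}
If $\alpha\geq1$ and $4n\equiv1\pmod{3^\alpha}$, then
\[
c\phi_6(n)\equiv0\pmod{3^{\lfloor\alpha/2\rfloor+2}}.
\]
\end{theorem}

In \cite{CY2} they obtained the same exponent for the companion function $c\psi_{6,0}$.

We find the best possible exponent on every progression whose modulus is a power of $3$. Let $v_3$ be the $3$-adic valuation. For $n\geq0$ write
\[
4n-1=3^\alpha M,\qquad 3\nmid M.
\]
Call $n$ \emph{regular} if $\alpha$ is odd, or if $\alpha\geq2$ is even and $M\equiv2\pmod 3$. Put
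\[
\ve(n):=\begin{cases}
\lfloor\alpha/2\rfloor+2,&\text{if $n$ is regular},\\
\alpha/2+4,&\text{if $\alpha\geq2$ is even and }M\equiv1\pmod3,\\
3,&\text{if $\alpha=0$ and }M\equiv1\pmod3,\\
0,&\text{if $\alpha=0$ and }M\equiv2\pmod3.
\end{cases}
\]

\begin{theorem}\label{thm-exact}
For all $n\geq0$ we have $c\phi_6(n)\equiv0\pmod{3^{\ve(n)}}$. Moreover, if $A=2^j3^k$ with $j,k\geq0$, and $0\leq B<A$, then
\begin{equation}\label{exact}
\min_{n\geq0}v_3\bigl(c\phi_6(An+B)\bigr)=\min_{n\geq0}\ve(An+B).
\end{equation}
\end{theorem}

In particular, for $\beta\geq1$ and $n\geq0$,
\begin{equation}\label{new-family}
c\phi_6\Bigl(3^{2\beta+1}n+\frac{7\cdot9^{\beta}+1}4\Bigr)\equiv0\pmod{3^{\beta+4}},
\end{equation}
whereas Theorem \ref{thm-CY} gives the modulus $3^{\beta+2}$. The case $\beta=4$ shows that the optimal modulus in \eqref{GWX} is $3^8$. It also follows that, for $j\geq5$, the least $k$ in the conjecture of Gu, Wang and Xia is exactly $2j-7$. Theorem \ref{thm-CY} gives $k=2j-4$.

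For regular $n$ we can decide whether the exponent is attained at each individual argument. Let $H$ denote the Hurwitz class number.

\begin{theorem}\label{thm-class}
If $n$ is regular, then
\[
\frac{c\phi_6(n)}{3^{\lfloor\alpha/2\rfloor+2}}\equiv
\begin{cases}-M\,H(4M)\pmod 3,&\text{if $\alpha$ is odd},\\ H(12M)\pmod 3,&\text{if $\alpha$ is even}.\end{cases}
\]
Thus, if $M$ is also squarefree, then $v_3(c\phi_6(n))=\lfloor\alpha/2\rfloor+2$ if and only if the class number of $\Q(\sqrt{3-12n})$ is prime to $3$.
\end{theorem}

\begin{corollary}\label{cor-class}
Let $n_0$ be regular and suppose that the part of $4n_0-1$ prime to $3$ is squarefree. Then for every $A\geq1$ there are infinitely many $n\equiv n_0\pmod A$ with $v_3(c\phi_6(n))=\ve(n)=\ve(n_0)$.
\end{corollary}

Equality \eqref{exact} does not extend to all moduli. Indeed, suppose that $n$ is regular and that $\ell^3$ exactly divides $M$ for a prime $\ell\equiv5\pmod6$. Then the class number in Theorem \ref{thm-class} is a multiple of $\ell+1$, so $3^{\ve(n)+1}\mid c\phi_6(n)$. We do not prove an analogue of Corollary \ref{cor-class} for non-regular $n_0$.

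The map $n\mapsto9n-2$ multiplies $4n-1$ by $9$. The next theorem gives the strongest internal congruence for this map on each progression of Theorem \ref{thm-CY}. Its exponents $4,8,9,13,14,\dots$ grow five times as fast as those of that theorem.

\begin{theorem}\label{thm-internal}
There is a $3$-adic integer $\mu\equiv21\pmod{3^5}$ such that, for all $\alpha\geq1$ and all $n\geq0$ with $4n\equiv1\pmod{3^\alpha}$,
\[
c\phi_6(9n-2)\equiv\mu\,c\phi_6(n)\pmod{3^{\alpha+3\lfloor\alpha/2\rfloor+3}}.
\]
For no $\alpha$ can the exponent be increased, even if $\mu$ is replaced by a constant depending on $\alpha$.
\end{theorem}

For example, $c\phi_6(81n+61)\equiv21\,c\phi_6(9n+7)\pmod{3^8}$. Finally, all of this persists for infinitely many numbers of colors.

\begin{theorem}\label{thm-colors}
For every $m\geq1$, Theorems \ref{thm-exact}, \ref{thm-class}, \ref{thm-internal} and Corollary \ref{cor-class} remain true, with the same $\mu$, when the function $n\mapsto c\phi_6(n)$ is replaced by $n\mapsto c\phi_{2\cdot3^m}(3^{m-1}n)$.
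\end{theorem}

For $c\phi_{18}$ at arguments prime to $3$, which this theorem does not cover, see Das, Nath and Sarma \cite{DNS}.

Like Chen and Yin, we follow Watson and Atkin in iterating two operators. In place of their localization on $\Gamma_0(12)$, we use a module of rank two over the modular functions on $\Gamma_0(3)$, and we do not assume Theorem \ref{thm-CY}. The cubic modular equation that we need is classical; Wang \cite{Wang} used it for $c\phi_3$ and $c\phi_9$. The view of these generating functions as components of Jacobi forms and vector-valued forms is developed in \cite{JRW,CZ}. The construction of $\mu$ as a limit follows the idea of \cite{AO}, and Lemma \ref{lem-square} is a version of Radu's square class argument \cite{Radu}.

Section \ref{sec-pre} fixes the notation and records some theta function identities. Section \ref{sec-mod} turns the modular equation into explicit operators. Section \ref{sec-main} proves the results for six colors, and Section \ref{sec-colors} proves Theorem \ref{thm-colors}.

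\section{Preliminaries}\label{sec-pre}

Write $\e(x)=\exp(2\pi\sqrt{-1}\,x)$, $q=\e(\tau)$, $D=q\,d/dq$ and $f^*(\tau)=f(3\tau)$. Let $\eta$ be Dedekind's function, $\eta_n(\tau)=\eta(n\tau)$, and let $E_2=1-24q-\cdots$ be the Eisenstein series of weight $2$. Congruences between series with coefficients in $\Z_3$ are understood coefficientwise.

\begin{definition}
For a Laurent series $f=\sum_Nf_Nq^{N/4}$ put
\[
U(f):=\sum_Nf_{3N}q^{N/4}=\frac13\sum_{j=0}^2f\Bigl(\frac{\tau+4j}3\Bigr).
\]
Put $C(4n-1):=c\phi_6(n)$ for $n\geq0$, and $C(N):=0$ for all other $N$. For $\alpha\geq0$ let
\[
L_\alpha:=\sum_NC(3^\alpha N)q^{N/4}=U^\alpha(L_0).
\]
\end{definition}

Note that $U(f^*g)=fU(g)$ for series $f,g$ in $q^{1/4}$.

We use the cubic theta functions
\[
a=\sum_{r,r'\in\Z}q^{r^2+rr'+r'^2},\qquad b=\frac{\eta^3}{\eta_3},\qquad c=\frac{3\eta_3^3}{\eta},
\]
which satisfy (see \cite{BBG})
\begin{equation}\label{cubic}
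a^3=b^3+c^3,\qquad a=a^*+2c^*,\qquad b=a^*-c^*.
\end{equation}
We also have $2a^2=3E_2^*-E_2$, since $M_2(\Gamma_0(3))$ has dimension one. For $i\in\{0,1\}$ let
\[
\vt_i=\sum_{r\equiv i\ (\mathrm{mod}\ 2)}q^{r^2/4},\qquad\Psi_i=E_2\vt_i-24D\vt_i.
\]
Jacobi's classical identities give
\begin{equation}\label{jacobi}
4(\vt_0D\vt_1-\vt_1D\vt_0)=\vt_0\vt_1(\vt_0^4-\vt_1^4)=2\eta^6,
\end{equation}
and hence
\begin{equation}\label{wronski}
\vt_1\Psi_0-\vt_0\Psi_1=12\eta^6.
\end{equation}

\begin{definition}
Let $s:=\eta_3^3/\eta^3$, $T:=s^4$ and $z:=27T=c^3/b^3$. For $i\in\{0,1\}$ let
\[
X_i:=\frac{a^2\vt_i^*}{\eta^6},\qquad Y_i:=\frac{a^2\vt_i^*-\Psi_i^*}{12\eta^6},\qquad V_i:=\frac z9X_i=3TX_i.
\]
\end{definition}

All of these series have coefficients in $\Z_3$, because $a\equiv E_2\equiv1\pmod3$.

\begin{lemma}\label{lem-L0}
We have $L_0=X_0+18Y_0$.
\end{lemma}

\begin{proof}
By \eqref{gen}, $\eta^6L_0$ is the theta series of the root lattice $A_5$. Both this series and
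\[
\eta^6(X_0+18Y_0)=\tfrac12(5a^2\vt_0^*-3\Psi_0^*)
\]
are holomorphic modular forms of weight $5/2$ on $\Gamma_0(12)$ with character $(\frac{12}{\cdot})$. Both begin
\[
1+30q+90q^2+140q^3+270q^4+360q^5.
\]
By the valence formula, a nonzero form in this space has order at most $5$ at $\infty$.
\end{proof}

\begin{lemma}\label{lem-convert}
For $i\in\{0,1\}$,
\begin{align}
(-1)^is^3\eta^{-6}a^2\vt_i&=(1+z)Y_{1-i}-V_{1-i},\label{conv1}\\
(-1)^is^3\eta^{-6}\Psi_i&=(1-3z)Y_{1-i}+3V_{1-i}.\label{conv2}
\end{align}
\end{lemma}

\begin{proof}
Write $(f,g)=f_0g_0+f_1g_1$. We claim that
\begin{equation}\label{pairings}
\begin{aligned}
(\vt,\vt^*)&=a,&(\vt,\Psi^*)&=a^3-\tfrac43c^3,\\
(\Psi,\vt^*)&=a^3-4c^3,\qquad&(\Psi,\Psi^*)&=a^5.
\end{aligned}
\end{equation}
The first pairing is the sum of $q^{(r^2+3r'^2)/4}$ over $r\equiv r'\pmod2$. This is the theta series $a$ of the hexagonal lattice. By the rotational symmetry of that lattice, $r^2$ and $3r'^2$ have the same sum over the vectors of any given length. Hence $(D\vt,\vt^*)=\frac12Da$ and $(\vt,(D\vt)^*)=\frac16Da$.

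It follows that $(\Psi,\vt^*)=E_2a-12Da=1-90q+\cdots$. This is a multiple of the Serre derivative of $a$, so it lies in $M_3(\Gamma_1(3))$, which is spanned by $a^3$ and $c^3$. It therefore equals $a^3-4c^3$. Next,
\[
(\vt,\Psi^*)=E_2^*a-4Da=\tfrac13(2a^3+E_2a-12Da)=a^3-\tfrac43c^3.
\]
By \eqref{wronski}, the matrix of the four pairings has determinant $144\eta^6\eta_3^6=\frac{16}3c^3(a^3-c^3)$. This forces $(\Psi,\Psi^*)=a^5$ and proves the claim.

For $f=\vt$ or $f=\Psi$, Cramer's rule and \eqref{wronski} give
\[
(-1)^i12\eta_3^6f_i=(f,\Psi^*)\vt_{1-i}^*-(f,\vt^*)\Psi_{1-i}^*.
\]
Insert \eqref{pairings} and $\Psi_{1-i}^*=a^2\vt_{1-i}^*-12\eta^6Y_{1-i}$, and divide by $12b^3\eta^6$. For $f=\Psi$ this gives \eqref{conv2}. For $f=\vt$ it gives \eqref{conv1} after multiplication by $a^2$.
\end{proof}

\begin{lemma}\label{lem-mod3}
Modulo $3$ we have
\begin{equation}\label{mod3}
s\equiv\eta^6,\quad\vt_0^4+\vt_1^4\equiv1,\quad X_i\equiv\eta^{-6}\vt_i^3,\quad Y_{1-i}\equiv(-1)^i\eta^{12}\vt_i.
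\end{equation}
The reductions of $X_0$ and $Y_0$ are linearly independent over $\mathbb F_3[T]$.
\end{lemma}

\begin{proof}
The congruences follow from $f^*\equiv f^3$, the identity $(\vt,\vt^*)=a$, and \eqref{conv1}. Put $\xi=\vt_1^4$. Then \eqref{jacobi} gives $\eta^6\equiv-\vt_0\vt_1(1+\xi)$, so
\[
T\equiv\xi(1-\xi)(1+\xi)^4,\qquad Y_0/X_0\equiv\xi(1+\xi)^3.
\]
Thus $T^j$ and $T^jY_0/X_0$ reduce to polynomials in $\xi$ of degrees $6j$ and $6j+4$. These degrees are all distinct, and $\xi\equiv q+\cdots$ is transcendental over $\mathbb F_3$.
\end{proof}

\section{Modular equation}\label{sec-mod}

Put
\[
\sigma:=\frac{c^*}b=3ss^*,\qquad\omega:=1+3\sigma+3\sigma^2,\qquad x:=\frac{c^*}{a^*}=\frac\sigma{1+\sigma}.
\]
By \eqref{cubic} we have $a^*/b=1+\sigma$ and $a/b=1+3\sigma$. The identity $a^3=b^3+c^3$, at $\tau$ and at $3\tau$, now gives the modular equation in the form
\begin{equation}\label{modeq}
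z=9\sigma\omega,\qquad\sigma^3=z^*\omega.
\end{equation}
Also $x=3q\kappa^*$, where
\[
\kappa:=\frac{(q^3;q^3)_\infty^3}{a\cdot(q;q)_\infty}\equiv(q;q)_\infty^8\pmod3.
\]

\begin{definition}\label{def-rho}
Define $\rho_n\in\Z[z]$ by $\rho_0=\rho_1=0$, $\rho_2=1$ and
\[
\rho_{n+3}=z(\rho_n+3\rho_{n+1}+3\rho_{n+2}).
\]
Let $\rho:\Q_3[\sigma]\to\Q_3[z]$ be the $\Q_3$-linear map with $\rho(\sigma^n)=\rho_n$. Thus $\rho(\sigma^3g)=z\rho(\omega g)$.
\end{definition}

\begin{lemma}\label{lem-rho}
For $g\in\Q_3[\sigma]$ we have $U(\eta_3^{-2}\sigma^{-1}g)=3s^2a^2\eta^{-6}\rho(g)$.
\end{lemma}

\begin{proof}
For $g=\sigma^n$ both sides satisfy the same recurrence in $n$, by \eqref{modeq}. So it suffices to take $g=1,\sigma,\sigma^2$. Then $\sigma^{-1}g$ is $x^{-1}-1$, $1$, $x/(1-x)$ respectively.

Since $\eta_3^{-2}\in q^{-1/4}\Z[[q^3]]$, only the terms of $\sigma^{-1}g$ with exponent congruent to $1$ modulo $3$ contribute. Since $x\in q\Z[[q^3]]$, these terms add up to $0$, $0$ and $x/(1-x^3)$ respectively. Finally,
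\[
\eta_3^{-2}\frac x{1-x^3}=\Bigl(\frac{a^2c}{\eta^2b^3}\Bigr)^*=(3s^2a^2\eta^{-6})^*.\qedhere
\]
\end{proof}

\begin{definition}\label{def-ops}
Let $\cM$ be the free $\Q_3[z]$-module on two symbols $X,Y$. Put
\[
V:=\frac z9X,\qquad R:=(1+z)Y-V,\qquad\cL:=\Z_3[z]Y\oplus\Z_3[z]V.
\]
For $\bv\in\cL$, let $y(\bv)$ and $w(\bv)$ be the coefficients of $Y$ and $V$ in the $\Z_3$-basis $\{z^jY,z^jV\}_{j\geq0}$. To $\bv=f_1X+f_2Y\in\cM$ attach the series
\[
\ser\bv_0:=f_1X_0+f_2Y_0,\qquad\ser\bv_1:=s^{-1}(f_1X_1+f_2Y_1),
\]
and read the subscript of $\ser\bv_\alpha$ modulo $2$. For $g\in\Z[\sigma]$ define a $\Q_3$-linear operator $\cU_g$ on $\cM$ by
\begin{align*}
\cU_g(z^jX)&:=3\rho\bigl((1+3\sigma)^2g_j\bigr)R,\\
\cU_g(z^jY)&:=\rho\bigl(\sigma(1+\sigma)^2g_j\bigr)Y-\rho(\omega g_j)V,
\end{align*}
where $g_j=(9\sigma\omega)^jg$. Finally, let $\cA:=\cU_\sigma$ and $\cB:=\cU_{-1}$.
\end{definition}

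\begin{lemma}\label{lem-U}
For $\bv\in\cM$,
\begin{gather*}
U\ser\bv_0=\ser{\cA\bv}_1,\qquad U\ser\bv_1=3\ser{\cB\bv}_0,\\
U\bigl(q^{-1}\ser\bv_0\bigr)=3\kappa\,\ser{(\cA-\cB)\bv}_1.
\end{gather*}
\end{lemma}

\begin{proof}
In this proof, $\bv_i$ denotes the result of substituting $X_i,Y_i$ for $X,Y$ in $\bv$. Since $\eta^{-6}=\eta_3^{-2}b^{-2}$, we have
\[
X_i=\eta_3^{-2}(1+3\sigma)^2\vt_i^*,\qquad X_i-12Y_i=\eta_3^{-2}(1+\sigma)^2(\Psi_i/a^2)^*.
\]
Lemmas \ref{lem-rho} and \ref{lem-convert} therefore give
\begin{align*}
(-1)^is\,U(\sigma^{-1}gX_i)&=3\rho\bigl((1+3\sigma)^2g\bigr)R_{1-i},\\
(-1)^is\,U(\sigma^{-1}gY_i)&=\tfrac14\rho\bigl((1+3\sigma)^2g\bigr)R_{1-i}\\
&\quad-\tfrac14\rho\bigl((1+\sigma)^2g\bigr)\bigl((1-3z)Y_{1-i}+3V_{1-i}\bigr).
\end{align*}
In the last expression the coefficient of $V_{1-i}$ is $-\rho(\omega g)$, and that of $Y_{1-i}$ is
\[
\rho\bigl((\sigma+2\sigma^2)g\bigr)+z\rho(\omega g)=\rho\bigl(\sigma(1+\sigma)^2g\bigr).
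\]
Replacing $g$ by $g_j$ and using \eqref{modeq}, we obtain
\[
U(\sigma^{-1}g\,\bv_i)=(-1)^is^{-1}(\cU_g\bv)_{1-i}\qquad(\bv\in\cM).
\]
The first assertion is the case $i=0$, $g=\sigma$. The second follows from the case $i=1$, $g=1$, because $s^{-1}=3s^*\sigma^{-1}$. The third follows from the case $i=0$, $g=1+\sigma$, because $q^{-1}=3\kappa^*(1+\sigma)\sigma^{-1}$.
\end{proof}

It is immediate from Definition \ref{def-ops} that, for $j\geq0$,
\begin{equation}\label{bounds}
\cU_g(z^jY)\in9^j\cL,\qquad\cU_g(z^jX),\ \cU_g(z^jV)\in3\cdot9^j\cL.
\end{equation}
The few exact values that we need are listed in the Appendix. In particular $\cA Y\equiv\cB Y\equiv Y\pmod{3\cL}$. So $\cA$ and $\cB$ preserve $\cL$, and
\begin{equation}\label{proj}
\cA\bv\equiv\cB\bv\equiv y(\bv)Y\pmod{3\cL}\qquad(\bv\in\cL).
\end{equation}
Since $z=27T$ and $V=3TX$, we also have
\begin{equation}\label{realize}
\ser\bv_i\equiv y(\bv)\ser Y_i+3w(\bv)\ser{TX}_i\pmod{27}\qquad(\bv\in\cL).
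\end{equation}

\section{Proofs of the results for six colors}\label{sec-main}

By Group II of the Appendix,
\[
\bh_1:=\tfrac19\cA(X+18Y)=(4+29z+27z^2)Y-(8+27z)V.
\]
Hence, by Lemmas \ref{lem-L0} and \ref{lem-U},
\begin{equation}\label{start}
L_1=9\ser{\bh_1}_1,\qquad\bh_1\equiv Y+V-zY\pmod{3\cL}.
\end{equation}
For $j\geq1$ define $\bh_{2j}:=\cB\bh_{2j-1}$ and $\bh_{2j+1}:=\cA\bh_{2j}$. Lemma \ref{lem-U} and \eqref{proj} show that, for $\alpha\geq1$,
\begin{equation}\label{Lalpha}
L_\alpha=3^{\lfloor\alpha/2\rfloor+2}\ser{\bh_\alpha}_\alpha,\qquad\bh_{\alpha+1}\equiv Y\pmod{3\cL}.
\end{equation}
This already contains Theorem \ref{thm-CY}.

\begin{lemma}\label{lem-residues}
The left sides below have integer coefficients, and modulo $3$,
\begin{align}
3^{-\lfloor\alpha/2\rfloor-2}L_\alpha&\equiv\eta^6\vt_0&&(\alpha\text{ odd}),\label{res1}\\
3^{-\alpha/2-2}L_\alpha&\equiv-\eta^{12}\vt_1&&(\alpha\geq2\text{ even}),\label{res2}\\
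3^{-\alpha/2-4}\sum_{M\equiv1\,(3)}C(3^\alpha M)q^{M/12}&\equiv\eta^{14}\vt_0&&(\alpha\geq2\text{ even}),\label{res3}\\
3^{-3}\sum_{M\equiv1\,(3)}C(M)q^{M/12}&\equiv-\eta^{14}\vt_0.\label{res4}
\end{align}
\end{lemma}

\begin{proof}
The first two congruences follow from \eqref{Lalpha}, \eqref{realize} and \eqref{mod3}. The sums in the last two are $q^{1/3}U(q^{-1}L_\alpha)$, with $\alpha=0$ in \eqref{res4}. We evaluate them by the third formula of Lemma \ref{lem-U}, noting that $q^{1/3}\kappa\ser Y_1\equiv\eta^{14}\vt_0\pmod 3$.

By \eqref{proj}, $(\cA-\cB)\cL\subset3\cL$. So for even $\alpha\geq2$, the Appendix and \eqref{Lalpha} give
\[
(\cA-\cB)\bh_\alpha\equiv(\cA-\cB)Y\equiv3\bigl((1+z)Y+V\bigr)\pmod{9\cL}.
\]
With \eqref{realize}, this proves \eqref{res3}. The Appendix also gives
\[
(\cA-\cB)(X+18Y)=9\bigl((11+38z+27z^2)Y-(17+27z)V\bigr),
\]
which proves \eqref{res4}.
\end{proof}

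\begin{lemma}\label{lem-square}
Let $Q,t\geq1$, and suppose that $3^t\mid C(N)$ for all $N\equiv r\pmod Q$. If $\gcd(d,6Q)=1$, then $3^t\mid C(N)$ for all $N\equiv rd^2\pmod Q$.
\end{lemma}

\begin{proof}
The function $f(\tau)=L_0(4\tau)$ is a weakly holomorphic form of weight $-1/2$ on $\Gamma_0(48)$ with a real character. Put
\[
f_r:=\sum_{N\equiv r\,(Q)}C(N)q^N=\frac1Q\sum_{j\bmod Q}\e(-jr/Q)f(\tau+j/Q).
\]
Let $\gamma\in\Gamma_0(48Q^2)$ have upper left entry $d$ and lower right entry $d'$. Then
\[
\begin{pmatrix}1&j/Q\\0&1\end{pmatrix}\gamma=\gamma_j\begin{pmatrix}1&jd'^2/Q\\0&1\end{pmatrix},
\]
where $\gamma_j\in\Gamma_0(48)$ has the same multiplier as $\gamma$. Hence $f_r|\gamma=\pm f_{rd^2}$, the sign being the value of the character.

For large $k$, the product $F_r=f_r\vt_0\eta^{24k}$ thus lies in $M_{12k}(\Gamma_1(48Q^2))$, and a diamond operator sends it to $\pm F_{rd^2}$. Diamond operators preserve the forms on $\Gamma_1(N)$ whose expansion at $\infty$ has integer coefficients \cite[\S\S12.3--12.4]{DI}. Apply this to $3^{-t}F_r$, and divide by $\vt_0\eta^{24k}$, which has integer coefficients and leading coefficient $1$.
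\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exact}]
The divisibility is contained in Lemma \ref{lem-residues}. For \eqref{exact}, note that modulo $3$,
\begin{align*}
\eta^6\vt_0&\equiv q^{1/4}(1+2q+q^3+q^4+\cdots),\\
-\eta^{12}\vt_1&\equiv q^{3/4}(1+q^2+2q^3+2q^5+\cdots),\\
\eta^{14}\vt_0&\equiv q^{7/12}(1+q^2+2q^3+\cdots).
\end{align*}
Also $C(-1)=1$ and $C(11)=1588$. Thus $v_3(c\phi_6(n))=\ve(n)$ in the following cases:
\begin{itemize}
\item $\alpha$ is odd and $M\in\{1,5,13,17\}$;
\item $\alpha\geq2$ is even and $M\in\{7,11,23,43\}$;
\item $\alpha=0$ and $M\in\{-1,7,11,43\}$.
\end{itemize}
For each $\alpha$, these values represent all possible classes of $M$ modulo $24$.

Choose $n_0\equiv B\pmod A$ with $\ve(n_0)$ minimal, and write $4n_0-1=3^\alpha M_0$. Let $M_1$ be the listed value congruent to $M_0$ modulo $24$. As $A=2^j3^k$, there is an integer $d$ prime to $6$ with $M_1\equiv M_0d^2\pmod{24A}$. Put $Q=24\cdot3^\alpha A$. By Lemma \ref{lem-square}, some $N\equiv3^\alpha M_0\pmod Q$ satisfies $3^{\ve(n_0)+1}\nmid C(N)$. Since $(N+1)/4\equiv B\pmod A$, this proves \eqref{exact}.
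\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-class}]
All congruences between series in this proof are modulo $3$. By Gauss's theorem, a positive integer $N\equiv1\pmod4$ has $12H(4N)$ representations as a sum of three squares. Therefore
\[
\mathcal H:=\vt_0^2\vt_1=4\sum_{N\equiv1\,(4)}H(4N)q^{N/4}.
\]
By \eqref{jacobi},
\[
D\mathcal H\equiv\vt_0(\vt_0D\vt_1-\vt_1D\vt_0)\equiv-\eta^6\vt_0.
\]
Comparison with \eqref{res1} settles the case of odd $\alpha$.

For even $\alpha$, we must show that $U\mathcal H$ and $-\eta^{12}\vt_1$ have congruent coefficients at $q^{M/4}$ whenever $M\equiv2\pmod3$. Multiplying $\mathcal H$ by $\vt_0^4+\vt_1^4\equiv1$ gives
\[
\mathcal H\equiv(\vt_0^*)^2\vt_1+\vt_1^*\vt_0^2\vt_1^2.
\]
We have $U\vt_1=\vt_1^*\equiv\vt_1^3$. The series $\vt_0^2\vt_1^2=4\sum_{n\text{ odd}}\bigl(\sum_{d\mid n}d\bigr)q^{n/2}$ is fixed by $U$ modulo $3$. Hence $U\mathcal H\equiv-\vt_0^2\vt_1^3$.

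Now $\vt_0\equiv\vt_0(9\tau)+D\vt_0$, and modulo $3$ the two summands are supported on $M\equiv0$ and $M\equiv1\pmod3$ respectively. So the part of $U\mathcal H$ with $M\equiv2\pmod 3$ is congruent to $-\vt_1^3(D\vt_0)^2$. Differentiating $\vt_0^4+\vt_1^4\equiv1$ gives $\vt_1^3D\vt_1\equiv-\vt_0^3D\vt_0$. Multiplying \eqref{jacobi} by $\vt_1^3$, we then find $D\vt_0\equiv\eta^6\vt_1^3$. The part in question is therefore
\[
-\eta^{12}\vt_1^9\equiv-\eta^{12}\vt_1(9\tau).
\]
Since $\eta^{12}\equiv\eta_3^4$ is supported on $M\equiv2\pmod3$, this is also the corresponding part of $-\eta^{12}\vt_1$.

Finally, if $M$ is squarefree, then $\Q(\sqrt{3-12n})$ has discriminant $-4M$ for odd $\alpha$ and $-12M$ for even $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-class}]
We use the following case of a theorem of Nakagawa and Horie \cite{NH}. Suppose that $16\mid Q$ and $\Delta_0\equiv12\pmod{16}$. Suppose also that each odd prime $p$ dividing $\gcd(\Delta_0,Q)$ satisfies $p^2\mid Q$ and $p^2\nmid\Delta_0$. Then the $3$-torsion subgroup of the class group has average order $2$ over the negative fundamental discriminants $\Delta\equiv\Delta_0\pmod Q$. In particular, infinitely many of these have class number prime to $3$.

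Write $4n_0-1=3^\alpha M_0$. Take $Q=144A^2$, and take $\Delta_0=-4M_0$ or $-12M_0$ according as $\alpha$ is odd or even. The hypotheses hold. Each resulting $\Delta$ is $-4M$ or $-12M$ respectively, with $M\equiv M_0\pmod{12A^2}$. Now apply Theorem \ref{thm-class} to $n=(3^\alpha M+1)/4$.
\end{proof}

We turn to the internal congruences. Call $\bv\in\cL$ \emph{flat} if, for every $j\geq0$, the relation $\bv\in3^j\cL$ implies $3^{j+1}\mid y(\bv)$. Two facts follow from \eqref{proj}.
\begin{enumerate}
\item[(F1)] If $\bv\in3^j\cL$ is flat, then $\cA\bv,\cB\bv\in3^{j+1}\cL$.
\item[(F2)] If $\bv$ is not flat, then $\cA\bv$ and $\cB\bv$ are not flat, and $y(\cA\bv)$ and $y(\cB\bv)$ have the same finite valuation as $y(\bv)$.
\end{enumerate}

\begin{lemma}\label{lem-limit}
Let $\bh'_1\in\cL$, and define $\bh'_\alpha$ by the same recursion as $\bh_\alpha$. Then $y(\bh'_\alpha)/y(\bh_\alpha)$ converges to some $\nu\in\Z_3$ with $\nu\equiv y(\bh_1')\pmod3$, and every $\bh'_\alpha-\nu\bh_\alpha$ is flat.
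\end{lemma}

\begin{proof}
Put $\nu_\beta=y(\bh'_\beta)/y(\bh_\beta)$. By \eqref{proj}, $\nu_\beta\equiv y(\bh'_1)\pmod3$. The vector $\bh'_\beta-\nu_\beta\bh_\beta$ is flat, because $y$ vanishes on it. By (F2), so is $\bh'_\alpha-\nu_\beta\bh_\alpha$ for every $\alpha\leq\beta$. Then (F1) gives
\[
\bh'_\alpha-\nu_\beta\bh_\alpha\in3^{\alpha-1}\cL\qquad(\alpha\leq\beta).
\]
Applying $y$, we see that $\nu_\alpha\equiv\nu_\beta\pmod{3^{\alpha-1}}$. So the limit $\nu$ exists, and $\bh'_\alpha-\nu\bh_\alpha\in3^{\alpha-1}\cL$ for all $\alpha$. By (F2), all of these vectors are flat.
\end{proof}

\begin{lemma}\label{lem-step}
Suppose that $\bv\equiv V-zY\pmod{3\cL}$, and that $\cB\bv$ and $\cA\cB\bv$ are flat. Then
\[
\cB\bv\in27\cL,\qquad w(\cB\bv)\equiv27\pmod{81},
\]
and $\cA\cB\bv\equiv-81(V-zY)\pmod{243\cL}$.
\end{lemma}

\begin{proof}
Write $\bv=tY+V-zY+3\mathbf u$ with $t\in\Z_3$, $\mathbf u\in\cL$ and $y(\mathbf u)=0$. By Group III and \eqref{bounds}, $\cB(3\mathbf u)\equiv27rY\pmod{81\cL}$ for some $r\in\Z_3$. Group III then gives
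\[
\cB\bv\equiv(9-2t+27r)Y+3t(V-zY)+27\bigl(V-(1+z)R\bigr)\pmod{81\cL}.
\]
If $v_3(t)<2$, this vector is not flat. So $9\mid t$ and $\cB\bv\in9\cL$. Flatness now forces $27\mid9-2t$, that is, $t\equiv-9\pmod{27}$. Hence $\cB\bv\in27\cL$ and $w(\cB\bv)\equiv3t+54\equiv27\pmod{81}$.

Put $\bv'=\cB\bv/27$. Then $w(\bv')\equiv1\pmod3$, and $3\mid y(\bv')$ by flatness. By Group II and \eqref{bounds},
\[
\cA\bv'\equiv y(\bv')Y+3R=(y(\bv')+3)Y-3(V-zY)\pmod{9\cL}.
\]
This vector is flat and lies in $3\cL$, so $9\mid y(\bv')+3$. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-internal}]
Apply Lemma \ref{lem-limit} with $\bh'_\alpha=\bh_{\alpha+2}$. We obtain $\nu\equiv1\pmod3$ such that every $\bk_\alpha:=\bh_{\alpha+2}-\nu\bh_\alpha$ is flat. Put $\mu:=3\nu$. By \eqref{Lalpha},
\[
L_{\alpha+2}-\mu L_\alpha=3^{\lfloor\alpha/2\rfloor+3}\ser{\bk_\alpha}_\alpha.
\]
By \eqref{start} and \eqref{Lalpha}, $\bk_1\equiv-(V-zY)\pmod{3\cL}$. Lemma \ref{lem-step} and induction now show that
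\[
\bk_\alpha=3^{\alpha+2\lfloor\alpha/2\rfloor-1}\bk'_\alpha,\qquad\bk'_\alpha\in\cL,\qquad3\nmid w(\bk'_\alpha).
\]
Flatness gives $3\mid y(\bk'_\alpha)$. Put $\delta=\alpha+3\lfloor\alpha/2\rfloor+3$. By \eqref{realize},
\begin{equation}\label{difference}
L_{\alpha+2}-\mu L_\alpha\equiv3^\delta\Bigl(\tfrac13y(\bk'_\alpha)\ser Y_\alpha+w(\bk'_\alpha)\ser{TX}_\alpha\Bigr)\pmod{3^{\delta+1}}.
\end{equation}
This proves the congruence of the theorem.

The series $\ser Y_\alpha$ and $\ser{TX}_\alpha$ are linearly independent modulo $3$. For even $\alpha$ this follows from Lemma \ref{lem-mod3}. For odd $\alpha$ their reductions have the different orders $1/4$ and $5/4$. Suppose that $L_{\alpha+2}\equiv\mu'L_\alpha\pmod{3^{\delta+1}}$ for some constant $\mu'$. Then $3^{-\delta}(\mu'-\mu)L_\alpha$ is congruent modulo $3$ to the bracket in \eqref{difference}. But by \eqref{Lalpha} and \eqref{realize} it is congruent to a multiple of $\ser Y_\alpha$. This contradicts $3\nmid w(\bk'_\alpha)$.

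It remains to compute $\nu$ modulo $81$. Group III and \eqref{bounds} give
\[
y(\bh_2)\equiv-8-261+216\equiv28\pmod{81}.
\]
Since $\bh_2\equiv Y\pmod{3\cL}$ and $y(\bh_2)\equiv1\pmod9$, it follows from \eqref{proj} that $\bh_3\equiv\cA Y\equiv Y-3V\pmod{9\cL}$. The coefficient of $q^{1/4}$ in $L_3$ gives $y(\bh_3)=c\phi_6(7)/27=9136$. By Group III and \eqref{bounds} again,
\[
y(\bh_4)\equiv-2\cdot9136\equiv34\pmod{81}.
\]
As $81\mid y(\bk_2)$, we get $28\nu\equiv34$, so $\nu\equiv7\pmod{81}$.
\end{proof}

\section{Proof of Theorem \ref{thm-colors}}\label{sec-colors}

For $m\geq1$ put
\[
G_m:=\sum_{n\geq0}c\phi_{2\cdot3^m}(3^{m-1}n)q^{n-1/4},
\]
so that $G_1=L_0$. Chan, Wang and Yang \cite[(5.25)]{CWY} show that
\[
c\phi_{p^mN}(n)\equiv c\phi_{p^{m-1}N}(n/p)\pmod{p^{2m}}
\]
for every prime $p\nmid N$, where the right side is zero if $p\nmid n$. In particular,
\begin{equation}\label{CWY}
G_m\equiv G_{m-1}\pmod{3^{2m}}\qquad(m\geq2).
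\end{equation}
To pass from this fixed modulus to arbitrary powers of $3$, we need the following estimate.

\begin{lemma}\label{lem-Gm}
There is a finite sum $\bg_m=\sum_{j\geq0}T^j(x_jX+y_jY)\in\cM$ such that $G_m=\ser{\bg_m}_0$ and
\[
v_3(x_j),\ v_3(y_j)\geq6j+3-4m.
\]
\end{lemma}

\begin{proof}
Let $K=3^m$ and $\zeta=\e(u)$, and put
\[
\Phi(\tau,u):=q^{K/6}\zeta^K\prod_{n\geq1}(1-\zeta q^n)^{2K}(1-\zeta^{-1}q^{n-1})^{2K}.
\]
This equals $\eta^{4K}\phi_{-2,1}^K$, where $\phi_{-2,1}$ is the weak Jacobi form of weight $-2$ and index $1$ of \cite[\S9]{EZ}. So $\Phi$ transforms as a Jacobi form of weight $0$ and index $K$, with the character $\chi$ of $\eta^{12}$. This character is quadratic and factors through $\mathrm{SL}_2(\Z/2\Z)$. The theta decomposition \cite[\S5]{EZ} gives
\[
\Lambda(\tau,u):=\frac1K\sum_{j=0}^{K-1}\Phi\Bigl(\tau,\frac{u+j}K\Bigr)=\sum_{i=0}^1F_i(\tau)\sum_{r\equiv i\,(2)}q^{Kr^2/4}\zeta^r
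\]
for certain series $F_0,F_1$ in $q^{1/4}$. By \eqref{CT}, $F_1=q^{-K/12}\sum_nc\phi_{2K}(n)q^n$. Thus $U^{m-1}F_1=G_m$.

We first construct two scalar modular forms from $\Lambda$. Let $\gamma\in\mathrm{SL}_2(\Z)$ have bottom row $(\gamma_3,\gamma_4)$, and put $J=\gamma_3\tau+\gamma_4$. The modular transformation law of $\Phi$ gives
\begin{align*}
\Lambda^\gamma(\tau,u)&:=\e\Bigl(-\frac{\gamma_3u^2}{KJ}\Bigr)\Lambda\Bigl(\gamma\tau,\frac uJ\Bigr)\\
&=\frac{\chi(\gamma)}K\sum_{j=0}^{K-1}\e\Bigl(\frac{\gamma_3j(2u+jJ)}K\Bigr)\Phi\Bigl(\tau,\frac{u+jJ}K\Bigr).
\end{align*}
Hence $K\Lambda^\gamma$ is a series in $q^{1/(6K)}$ and $\zeta^{1/K}$ whose coefficients are algebraic integers. If $K\mid\gamma_3$, then the elliptic transformation law of $\Phi$ shows that $\Lambda^\gamma=\chi(\gamma)\Lambda$. With $\partial=\zeta\,d/d\zeta$, put
\begin{align*}
\Lambda_0&:=\sum_iF_i(\tau)\vt_i(K\tau)=\Lambda(\tau,0),\\
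\Lambda_2&:=\sum_iF_i(\tau)\Psi_i(K\tau)=\Bigl(E_2(K\tau)-\frac{E_2}K\Bigr)\Lambda_0+\Bigl(\frac{E_2}K-6\partial^2\Bigr)\Lambda\Big|_{u=0}.
\end{align*}
By the transformation law of $E_2$, applying $|_2\gamma$ to the last summand replaces $\Lambda$ by $\Lambda^\gamma$ in it. The function $K^2E_2(K\tau)-KE_2$ is a modular form on $\Gamma_0(K)$ whose expansions at all cusps have algebraic integer coefficients. So, for $k\in\{0,2\}$, the function $\Lambda_k$ is a weakly holomorphic form of weight $k$ and character $\chi$ on $\Gamma_0(K)$, and every $K^3\Lambda_k|_k\gamma$ has algebraic integer coefficients. Moreover $\Lambda_k$ vanishes at $\infty$, since $\Phi$ does.

Next we lower the level. Let $\lambda_k:=U^{m-1}\Lambda_k$. For $r\geq1$, the operator $U$ takes forms on $\Gamma_0(3^{r+1})$ to forms on $\Gamma_0(3^r)$ \cite[Lemma 7]{AL}. Apply this to $\eta^{12}(3^{m-1}\tau)\Lambda_k$, which has trivial character. It follows that $\lambda_k$ has weight $k$ and character $\chi$ on $\Gamma_0(3)$.

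For $f$ of weight $k\geq0$, the function $3(Uf)|_k\gamma$ is a sum of three terms
\[
r_1^k\,(f|_k\gamma')\Bigl(\frac{r_1\tau+r_2}{r_3}\Bigr),
\]
with $\gamma'\in\mathrm{SL}_2(\Z)$, $r_2\in\Z$ and $\{r_1,r_3\}=\{1,3\}$. Therefore every $3^{4m-1}\lambda_k|_k\gamma$ has algebraic integer coefficients.

The function $T$ is a Hauptmodul for $\Gamma_0(3)$, with its zero at $\infty$ and its pole at $0$. The function $s^2=\eta^6\eta_3^6/\eta^{12}$ has character $\chi$. The form $a^2$ vanishes only at the elliptic point, where every form of weight $2$ vanishes to at least the same order. As $\lambda_k$ vanishes at $\infty$, we conclude that
\[
\lambda_0=s^2P_0(T),\qquad\lambda_2=s^2a^2P_2(T)
\]
with $P_0,P_2\in\Q[T]$. For $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, the transformation laws of $\eta$ and $a$ give
\begin{align*}
(\lambda_0|_0S)(3\tau)&=3^{-3}s^{-2}P_0(3^{-6}T^{-1}),\\
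(\lambda_2|_2S)(3\tau)&=-3^{-4}s^{-2}a^2P_2(3^{-6}T^{-1}).
\end{align*}
The series $s$, $a$ and $T$ have integer coefficients and leading coefficient $1$. So the coefficients of $T^j$ in $P_0$ and $P_2$ have valuation at least $6j+4-4m$.

Finally, $\lambda_0=\sum_i(U^{m-1}F_i)\vt_i^*$ and $\lambda_2=\sum_i(U^{m-1}F_i)\Psi_i^*$. By \eqref{wronski},
\[
G_m=\frac{\lambda_0\Psi_0^*-\lambda_2\vt_0^*}{12\eta_3^6}=\frac{P_0-P_2}{12}X_0-P_0Y_0,
\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-colors}]
We may take $\bg_1=X+18Y$. Let $m\geq2$, and let $t$ be the coefficient of $T^jX$ or of $T^jY$ in $\bg_m-\bg_{m-1}$. By \eqref{CWY} and the independence statement in Lemma \ref{lem-mod3}, we have $v_3(t)\geq2m$. By Lemma \ref{lem-Gm}, we have $v_3(t)\geq6j+3-4m$. Using the first bound for $j\leq2m-3$ and the second for $j\geq2m-2$, we obtain $v_3(t)\geq j+3$ for all $j$.

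Since $T^j=27^{-j}z^j$, it follows from \eqref{bounds} that $\cA(\bg_m-\bg_{m-1})\in27\cL$. Hence $\bh'_1:=\frac19\cA\bg_m$ satisfies
\[
UG_m=9\ser{\bh'_1}_1,\qquad\bh'_1\equiv\bh_1\pmod{3\cL}.
\]
This is \eqref{start} for $G_m$. Consequently \eqref{Lalpha} and \eqref{res1}--\eqref{res3} hold for $G_m$ as well. Using \eqref{CWY} for the case $\alpha=0$, we conclude that
\[
c\phi_{2\cdot3^m}(3^{m-1}n)\equiv c\phi_6(n)\pmod{3^{\ve(n)+1}}\qquad(n\geq0).
\]
This transfers Theorems \ref{thm-exact} and \ref{thm-class} and Corollary \ref{cor-class}.

Apart from the numerical value of $\nu$, the proof of Theorem \ref{thm-internal} used no property of $L_0$ other than \eqref{start}. It therefore applies to $G_m$, with the constant $3\lim_\alpha y(\bh'_{\alpha+2})/y(\bh'_\alpha)$. By Lemma \ref{lem-limit}, $y(\bh'_\alpha)/y(\bh_\alpha)$ converges to a unit, so this constant equals $\mu$.
\end{proof}

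\section*{Appendix. The fundamental relations}

Group I follows from the recurrence in Definition \ref{def-rho}. Groups II and III follow from Group I, Definition \ref{def-ops} and the rule $\rho(\omega g)=z^{-1}\rho(\sigma^3g)$.

\medskip
Group I:
\begin{gather*}
\rho_3=3z,\qquad\rho_4=3z+9z^2,\qquad\rho_5=z+18z^2+27z^3,\\
\rho_6=15z^2+81z^3+81z^4,\qquad\rho_7=6z^2+108z^3+324z^4+243z^5.
\end{gather*}

Group II:
\begin{align*}
\cA X&=3(\rho_1+6\rho_2+9\rho_3)R=(18+81z)R,\\
\cA Y&=(\rho_2+2\rho_3+\rho_4)Y-z^{-1}\rho_4V=(1+9z+9z^2)Y-(3+9z)V,\\
\cA V&=3z^{-1}(\rho_5+6\rho_6+9\rho_7)R\\
&=3(1+162z+1485z^2+3402z^3+2187z^4)R.
\end{align*}

Group III:
\begin{align*}
\cB X&=-3(\rho_0+6\rho_1+9\rho_2)R=-27R,\\
\cB Y&=-(\rho_1+2\rho_2+\rho_3)Y+z^{-1}\rho_3V=-(2+3z)Y+3V,\\
\cB V&=-3z^{-1}(\rho_4+6\rho_5+9\rho_6)R=-27(1+28z+99z^2+81z^3)R,\\
\cB(zY)&=-9z^{-1}(\rho_5+2\rho_6+\rho_7)Y+9z^{-2}\rho_7V\\
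&\equiv-9Y+54V\pmod{243\cL}.
\end{align*}

\end{document}
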